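\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eW}{\widetilde W}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\rv}{\check{\rho}}
\newcommand{\Conv}{\operatorname{Conv}}

\numberwithin{equation}{section}

\begin{document}

\title[ADLVs and open Bruhat cells]{Affine Deligne--Lusztig varieties and open Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
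We give a short proof of the nonemptiness theorem of Mili\'cevi\'c, Schwer, and Thomas for the affine Deligne--Lusztig varieties $X_{t^\lambda w_0}(b)$, with no restriction on the parabolic subgroup associated to the Newton point of $b$. We write down one element of the $\sigma$-conjugacy class of $b$, and move it into the required Iwahori double coset by two conjugations. The proof uses only Kottwitz's classification and the basic structure theory of split groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

The varieties of Deligne and Lusztig \cite{DL} parameterize flags in a fixed position relative to their images under Frobenius. Their counterparts in the affine flag variety, which Rapoport introduced to study the reduction of Shimura varieties \cite{Rap}, depend on two parameters: an element $x$ of the extended affine Weyl group, and an element $b$ of the loop group. The affine Deligne--Lusztig variety $X_x(b)$ has a point exactly when the $\sigma$-conjugacy class $[b]$ meets the Iwahori double coset $IxI$, and deciding when this happens is one of the basic problems of the subject.

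The main theorem of Mili\'cevi\'c, Schwer, and Thomas in \cite{MST2} establishes nonemptiness for a family of pairs with $x = t^\lambda w_0$, by a long construction of folded galleries. In this paper we prove their theorem by a direct calculation in the loop group, which treats all Newton points at once.

\subsection{History of the problem}

We recall here only the work closest to ours, and refer to the introductions of \cite{MST2, HeCordial} for broader accounts.

In the affine Grassmannian, nonemptiness is given by the converse to Mazur's inequality, which was proved by Kottwitz and Rapoport, Lucarelli, and Gashi in increasing generality \cite{KR, Luc, Gashi}. Nie later found a direct proof \cite{Nie}, by determining how each $\sigma$-conjugacy class meets a loop version of Steinberg's cross-section \cite{Steinberg}. The cross-section plays a similar role in the problem without Frobenius; see \cite{Chi}.

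In the affine flag variety, much of the work has been guided by the conjectures of G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR}. The basic case was settled by G\"ortz, He, and Nie \cite{GHN}. He showed that the longest element of $Wt^\mu W$ has the same nonemptiness pattern as $\mu$ has in the affine Grassmannian; see \cite[Thm.~10.1]{HeAnnals} and \cite[Sec.~6]{HeNote}. Mili\'cevi\'c, Schwer, and Thomas used galleries to treat translations $b$ in \cite{MST1}, and then Newton points lying on a single wall in \cite{MST2}. For arbitrary $b$, He determined both nonemptiness and dimension for most $x$ in the shrunken Weyl chambers \cite{HeCordial}. His proof uses Deligne--Lusztig reduction to reach the cordial elements of Mili\'cevi\'c and Viehmann \cite{MV}, whose theory rests on dimension estimates and the purity of the Newton stratification. Schremmer has since obtained results for most $x$ and arbitrary $b$ using the double Bruhat graph \cite{Schremmer}.

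\subsection{Main result and key ideas}

We now state the theorem, in the notation of Section~\ref{sec:Prelim}, and compare its proof with earlier ones.

\begin{thm}\label{thm:main}
Let $G$ be a split connected reductive group over $\F_q$. Let $b \in G(F)$ and $x_0 = t^\lambda w_0 \in \eW$ satisfy $\kappa_G(x_0) = \kappa_G(b)$. Suppose that:
\begin{enumerate}
\item the alcove $x_0\fa_0$ lies in the shrunken dominant Weyl chamber; and
\item $\nu_b \in \Conv(W(\lambda - 2\rv))$.
\end{enumerate}
Then $X_{x_0}(b) \neq \emptyset$.
\end{thm}

This is \cite[Thm.~1.2]{MST2} without its third hypothesis, which asks that the parabolic subgroup associated to $\nu_b$ have rank $0$, rank $1$, or full rank. The statement in this generality is known from \cite[Cor.~6.4]{HeCordial}, so our contribution is the proof.

Put $\mu = \lambda - 2\rv$ and $K = G(\cO)$. We show that $[b]$ meets, in turn, each of the three sets
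\[
t^\mu K, \qquad t^\mu B(\cO)\dot w_0 B(\cO), \qquad Ix_0I.
\]
The same outline can be completed by quoting the results of Nie and He recalled above. We instead prove each step from scratch, and the first two become short once they are phrased in terms of open cells.

For the first step, we take a point of Steinberg's cross-section. The point itself, the rational coweight $\xi$ used to study it, and the passage to a ramified extension all come from \cite{Nie}. Nie identifies its class using results of Lusztig on Coxeter cells, Steinberg's description of $U$-conjugacy in such a cell, a theorem of Malten, and an algorithm on power series coefficients. We replace all of this by one observation. After conjugation by $t^{-\xi}$, the point becomes $t^{\nu_b}k$, where $k$ is constant and lies in the open cell attached to $\nu_b$. The powers of such an element show no cancellation, so its Newton point can be read off.

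The second step is the nonemptiness part of He's comparison \cite[Thm.~10.1]{HeAnnals}. We reduce it to a question about $G(\Fbar)$, which is answered by the argument behind Lang's theorem \cite{Lang}: the Frobenius map has zero differential. The third step is a single conjugation by $t^{\rv}$. It is a group-theoretic counterpart of folding at the vertex $\rv$ in \cite{MST1, MST2}, and of splitting off the factor $t^{\rv}w_0$ in the reductions of \cite{HeAnnals, HeCordial}.

The resulting proof involves no galleries, reduction method, purity, or dimension formulas, and it has no case distinctions. It does not assume the converse to Mazur's inequality, the basic case, or any other nonemptiness theorem.

\subsection{Discussion of the general case}

The longer arguments mentioned above give information which ours does not. He computes dimensions and allows other elements $x$ and quasi-split groups, while Nie describes the entire intersection of $[b]$ with the cross-section for unramified groups. We neither use nor reprove the translation of the nonemptiness and dimension problems into galleries in \cite[Thm.~1.1]{MST2}. Our proof does carry over to mixed characteristic; see Remark~\ref{rem:mixed}.

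\subsection{Organization of the paper}

Section~\ref{sec:Prelim} fixes notation and states the standard facts that we use. The first step is carried out in Section~\ref{sec:reps}, and the other two in Section~\ref{sec:reaching}.

\section{Preliminaries}\label{sec:Prelim}

This section collects the background for the proof. We set up notation in Section~\ref{sec:Notation}, recall open cells in Section~\ref{sec:cells}, and review the classification of $\sigma$-conjugacy classes in Section~\ref{sec:Newton}.

\subsection{Notation}\label{sec:Notation}

Let $F = \Fbar((t))$ and $\cO = \Fbar[[t]]$, with $\sigma$ acting on coefficients by $a \mapsto a^q$. Fix a split maximal torus $T$ of $G$ and positive roots $\Phi^+$, with simple roots $\alpha_1, \dots, \alpha_n$. Let $B$ and $B^-$ be the Borel subgroups containing $T$ whose roots are $\Phi^+$ and $-\Phi^+$. Write $W$ for the Weyl group, $s_i$ for its simple reflections, $w_0$ for its longest element, $R^\vee$ for the coroot lattice, and $\rv$ for half the sum of the positive coroots. A \emph{rational coweight} is an element of $X_*(T) \otimes \Q$, and $\nu \leq \mu$ means that $\mu - \nu \in \sum_i \R_{\geq 0}\,\alpha_i^\vee$.

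The group $\eW = X_*(T) \rtimes W$ acts on $X_*(T) \otimes \R$, with $t^\lambda w$ sending $v$ to $\lambda + wv$. The base alcove $\fa_0$ is defined by $0 < \langle \alpha, v\rangle < 1$ for all $\alpha \in \Phi^+$, and the shrunken dominant Weyl chamber by $\langle \alpha, v \rangle \geq 1$ for all $\alpha \in \Phi^+$.

Let $K = G(\cO)$, let $k \mapsto \bar k \in G(\Fbar)$ be reduction modulo $t$, and let $K_1$ be its kernel. The Iwahori subgroup is $I = \{k \in K \mid \bar k \in B^-\}$, and for $x \in \eW$ and $b \in G(F)$ we put
\[
X_x(b) = \{ hI \in G(F)/I \mid h^{-1}b\sigma(h) \in IxI \}.
\]
We use only that $T(\cO)K_1 \subseteq I \subseteq K$, so the choice of $B^-$ rather than $B$ here is immaterial. For $h \in G(F)$, let $d(h) \in X_*(T)$ be the dominant coweight with $h \in Kt^{d(h)}K$. Then
\begin{equation}\label{eq:triangle}
d(\sigma(h)) = d(h) \quad \text{and} \quad d(hh') \leq d(h) + d(h'),
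\end{equation}
the latter being the triangle inequality for the Cartan decomposition \cite[Prop.~4.4.4]{BT}.

Each simple root gives a homomorphism $\varphi_i : SL_2 \to G$ over $\F_q$. Put
\[
u_i(a) = \varphi_i\begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}, \qquad
u_i^-(a) = \varphi_i\begin{pmatrix} 1 & 0 \\ a & 1 \end{pmatrix}, \qquad
\dot s_i = \varphi_i\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.
\]
For $w \in W$, the symbol $\dot w$ denotes a lift to the finite group generated by the $\dot s_i$. The elements $u_i^-(a)$ and $u_j(a')$ commute when $i \neq j$, and multiplying matrices gives
\begin{equation}\label{eq:SL2}
\dot s_i u_i(1) = u_i(-1)\,u_i^-(1).
\end{equation}

For a rational coweight $\xi$, we regard $t^\xi = (e\xi)(t^{1/e})$ as a point of $T$ over $E = \Fbar((t^{1/e}))$, where $e$ is sufficiently divisible. We extend $\sigma$ to $E$ by fixing $t^{1/e}$, so that $\sigma$ fixes $t^\xi$.

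\subsection{Open cells}\label{sec:cells}

A dominant rational coweight $\xi$ determines opposite parabolic subgroups $P_\xi = N_\xi M_\xi \supseteq B$ and $P_\xi^- = M_\xi N_\xi^- \supseteq B^-$. The roots of $N_\xi$, $M_\xi$, and $N_\xi^-$ are those whose pairing with $\xi$ is positive, zero, and negative, respectively. Multiplication identifies $N_\xi \times M_\xi \times N_\xi^-$ with an open subscheme
\[
C_\xi = N_\xi M_\xi N_\xi^-
\]
of $G$, called the \emph{open cell}; see \cite[Prop.~2.1.8]{CGP}. For instance, $C_{\rv} = BB^-$. Since $\cO$ is local,
\begin{equation}\label{eq:cell}
C_\xi(\cO) = P_\xi(\cO)N_\xi^-(\cO) = \{ k \in K \mid \bar k \in C_\xi \}.
\end{equation}
Conjugation by $t^\xi$ fixes $M_\xi$ pointwise, and scales the root subgroup of $\alpha$ by $t^{\langle \alpha, \xi\rangle}$. So if $\xi$ pairs integrally with all roots, then
\begin{equation}\label{eq:contract}
t^{\xi} N_\xi(\cO) t^{-\xi} \subseteq K_1 \quad \text{and} \quad t^{-\xi} N_\xi^-(\cO) t^{\xi} \subseteq K_1.
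\end{equation}

\subsection{The Newton and Kottwitz maps}\label{sec:Newton}

By \cite[Sec.~4.13]{Kot}, the $\sigma$-conjugacy class $[b] = \{h^{-1}b\sigma(h) \mid h \in G(F)\}$ is determined by two invariants, its Kottwitz point $\kappa_G(b)$ and its Newton point $\nu_b$. The map $\kappa_G : G(F) \to X_*(T)/R^\vee$ is the homomorphism which is trivial on $K$ and sends $t^\eta$ to the class of $\eta$. Every $\sigma$-conjugacy class contains an element $t^\eta \dot w$ with $\eta \in X_*(T)$ and $w \in W$, by \cite[Cor.~7.2.2]{GHKR}. Its Newton point is the dominant element in the $W$-orbit of $A_w\eta$, where $A_w$ is the average of the elements of the cyclic group $\langle w \rangle$. After conjugating by a lift of an element of $W$, we may therefore choose
\begin{equation}\label{eq:rep}
t^\eta \dot w \in [b] \quad \text{with} \quad A_w \eta = \nu_b.
\end{equation}

All of this applies equally to $E$, with uniformizer $t^{1/e}$. We divide Newton points over $E$ by $e$. Since $t^\eta \dot w = (t^{1/e})^{e\eta}\dot w$, an element of $G(F)$ then has the same Newton point over $E$ as over $F$. In particular, conjugation by $t^\xi$ preserves Newton points for every rational coweight $\xi$, since it is a $\sigma$-conjugation over $E$.

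\section{Explicit representatives for Newton points}\label{sec:reps}

The goal of this section is the following form of the converse to Mazur's inequality. We compute the Newton points of certain elements in Section~\ref{sec:powers}, and apply this to a point of Steinberg's cross-section in Section~\ref{sec:construction}.

\begin{prop}\label{prop:mazur}
Let $\mu \in X_*(T)$ and $b \in G(F)$ satisfy $\kappa_G(b) = \kappa_G(t^\mu)$ and $\nu_b \leq \mu$. Then $[b]$ meets $t^\mu K$.
\end{prop}

\subsection{Newton points and the open cell}\label{sec:powers}

Recovering a Newton point from the growth of powers is a standard device; compare \cite[Sec.~3]{HeAnnals}. On the open cell, this growth can be computed exactly.

\begin{lemma}\label{lem:powers}
If $\nu$ is a dominant rational coweight and $k \in C_\nu(\F_q)$, then $g = t^\nu k$ has Newton point $\nu$.
\end{lemma}

\begin{proof}
Replacing $F$ by $E$, we may assume that $\nu \in X_*(T)$. For $a \in P_\nu(\cO)$, $u \in N_\nu^-(\cO)$, and $j \geq 1$, we have
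\[
t^{j\nu} a u \cdot g = \left(t^{j\nu} a t^{-j\nu}\right) \cdot t^{(j+1)\nu} \cdot \left(t^{-\nu} u t^{\nu} k\right).
\]
By \eqref{eq:cell} and \eqref{eq:contract}, the first factor on the right lies in $K$, and the last lies in $K_1k \subseteq C_\nu(\cO)$. By induction $g^j \in Kt^{j\nu}C_\nu(\cO)$, and so $d(g^j) = j\nu$ for all $j \geq 1$.

Using \eqref{eq:rep}, write $g = h^{-1}t^\eta \dot w\, \sigma(h)$ with $A_w\eta = \nu_g$. Both $g$ and $t^\eta \dot w$ are fixed by $\sigma$, so whenever $\dot w^j = 1$ we have
\[
g^j = g\,\sigma(g) \cdots \sigma^{j-1}(g) = h^{-1}\, t^{j\nu_g}\, \sigma^j(h).
\]
For all such $j$, \eqref{eq:triangle} gives $\pm j(\nu - \nu_g) \leq d(h) + d(h^{-1})$. Dividing by $j$ and letting $j \to \infty$ yields $\nu_g = \nu$.
\end{proof}

\subsection{Construction of the representative}\label{sec:construction}

We now write down a point in the subset of the cross-section identified by Nie \cite[Thm.~0.1]{Nie}, and conjugate it into the form required by Lemma~\ref{lem:powers}.

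\begin{proof}[Proof of Proposition~\ref{prop:mazur}]
Put $\nu = \nu_b$, and number the simple roots so that $\langle \alpha_i, \nu \rangle > 0$ for $i \leq m$ and $\langle \alpha_i, \nu \rangle = 0$ for $i > m$. Write $\mu - \nu = \sum_i r_i \alpha_i^\vee$ with $r_i \in \Q_{\geq 0}$.

We first check that $r_1, \dots, r_m$ are integers. Choose $t^\eta \dot w$ as in \eqref{eq:rep}. Then $w$ fixes the dominant vector $\nu$, so it lies in $\langle s_{m+1}, \dots, s_n \rangle$. Hence $\eta - \nu = \eta - A_w\eta$ is a linear combination of the $\alpha_i^\vee$ with $i > m$. Since $\mu - \eta \in R^\vee$ by the hypothesis on Kottwitz points, the claim follows. We may thus define
\begin{equation}\label{eq:g}
g = t^\mu \cdot \dot s_1 u_1(t^{r_1}) \cdots \dot s_m u_m(t^{r_m}) \cdot \dot s_{m+1} \cdots \dot s_n \in t^\mu K.
\end{equation}
As $\kappa_G(g) = \kappa_G(b)$, it remains to show that $\nu_g = \nu$.

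Let $k = \dot s_1 u_1(1) \cdots \dot s_m u_m(1) \cdot \dot s_{m+1} \cdots \dot s_n$. Applying \eqref{eq:SL2}, and moving each $u_i^-(1)$ past the $u_j(-1)$ with $j > i$, we obtain
\[
k = \prod_{i \leq m} u_i(-1) \cdot \prod_{i \leq m} u_i^-(1) \cdot \prod_{i > m} \dot s_i \ \in\ N_\nu N_\nu^- M_\nu = C_\nu.
\]
So $t^\nu k$ has Newton point $\nu$, by Lemma~\ref{lem:powers}.

Finally, we compare $g$ with $t^\nu k$. For a rational coweight $\xi$ and $0 \leq i \leq n$, put $\xi_i = \xi - \sum_{j > i} r_j \alpha_j^\vee$. Choose $\xi$ so that $\langle \alpha_i, \xi_i \rangle = r_i$ for $1 \leq i \leq n$. This is possible because the $i$th condition just prescribes $\langle \alpha_i, \xi \rangle$. Then $s_i\xi_i = \xi_{i-1}$, and hence
\[
t^{\xi_{i-1}} \cdot \dot s_i u_i(a) \cdot t^{-\xi_i} = \dot s_i u_i(t^{r_i}a).
\]
Multiply these identities for $i = 1, \dots, n$, taking $a = 1$ for $i \leq m$ and $a = 0$ for $i > m$. The product telescopes to $t^{\xi_0} k t^{-\xi} = t^{-\mu}g$. Since $\mu + \xi_0 = \xi + \nu$, this says that $g = t^\xi (t^\nu k) t^{-\xi}$. Therefore $\nu_g = \nu$, and $g \in [b]$.
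\end{proof}

\begin{example}
Let $G = SL_4$ and $\nu = (\frac12, \frac12, -\frac12, -\frac12)$, which is the Newton point used in \cite[Sec.~5.1]{MST2} to illustrate the obstruction to the gallery construction in higher rank. For $\mu = (1,1,-1,-1)$, we have $\mu - \nu = \frac12\alpha_1^\vee + \alpha_2^\vee + \frac12\alpha_3^\vee$ in the usual numbering. Only $\alpha_2$ is positive on $\nu$, so it comes first in \eqref{eq:g}, and
\[
g = t^\mu\, \dot s_2 u_2(t)\, \dot s_1 \dot s_3 =
\begin{pmatrix} 0 & -t & 0 & 0 \\ 0 & 0 & 0 & t \\ t^{-1} & 0 & 0 & -1 \\ 0 & 0 & t^{-1} & 0 \end{pmatrix}.
\]
The characteristic polynomial is $X^4 + t^{-1}X^2 + 1$, and the valuations of its roots are indeed the entries of $\nu$.
\end{example}

\section{Reaching the Iwahori double coset}\label{sec:reaching}

In this section we move the representative from Section~\ref{sec:reps} into $Ix_0I$. Section~\ref{sec:Lang} puts its factor in $K$ into general position, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:main}.

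\subsection{Moving into the open Bruhat cell}\label{sec:Lang}

The next statement is a form of He's result on the longest element of $Wt^\mu W$. We prove it by Lang's argument.

\begin{prop}\label{prop:Lang}
Let $\mu \in X_*(T)$ be dominant and let $k \in K$. Then $t^\mu k$ is $\sigma$-conjugate to an element of $t^\mu B(\cO) \dot w_0 B(\cO)$.
\end{prop}

\begin{proof}
We drop the subscript $\mu$ from the notation of Section~\ref{sec:cells}, identify varieties with their $\Fbar$-points, and view $G(\Fbar)$ as a subgroup of $K$. Let $\pi : C = NMN^- \to M$ be the projection onto the middle factor. For $h \in P^-$, \eqref{eq:contract} shows that
\[
h^{-1} t^\mu k\, \sigma(h) = t^\mu k', \quad \text{where } k' \in K \text{ and } \bar k' = \pi(h)^{-1}\, \bar k\, \sigma(h).
\]
It suffices to find $h$ such that $\bar k' \dot w_0^{-1} \in BB^-$, since \eqref{eq:cell} then gives $k' \in B(\cO)B^-(\cO)\dot w_0 = B(\cO)\dot w_0B(\cO)$.

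Consider the open subset $Y = \{ h \in P^- \mid \bar k \sigma(h) \dot w_0^{-1} \in C \}$ of $P^-$. It is nonempty, because $\sigma(P^-) = P^-$ and the dense subset $\bar k P^- B \dot w_0^{-1} = \bar k P^- \dot w_0^{-1} B^-$ of $G$ meets the open set $C = CB^-$. Define a morphism
\[
\psi : Y \to M, \qquad \psi(h) = \pi(h)^{-1} \cdot \pi\left(\bar k \sigma(h) \dot w_0^{-1}\right).
\]
The first factor has surjective differential, and the second has zero differential, since it factors through the Frobenius morphism $\sigma$. So $\psi$ is a morphism of smooth irreducible varieties with surjective differential, and its image is dense. Choose $h \in Y$ such that $\psi(h)$ lies in the open cell $(B \cap M)(B^- \cap M)$ of $M$. As $\pi(h)$ normalizes $N$, we obtain
\[
\bar k' \dot w_0^{-1} \in N \psi(h) N^- \subseteq BB^-. \qedhere
\]
\end{proof}

\subsection{Reaching the shrunken chamber}\label{sec:final}

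One more conjugation now proves the main theorem, and accounts for the shift by $2\rv$ in its statement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu = \lambda - 2\rv$. For $v \in \fa_0$, hypothesis (1) gives $\langle \alpha_i, \lambda \rangle > \langle \alpha_i, \lambda + w_0v \rangle \geq 1$. Thus $\langle \alpha_i, \lambda \rangle \geq 2$ for all $i$, and $\mu$ is dominant. Then $w\mu \leq \mu$ for all $w \in W$, so hypothesis (2) gives $\nu_b \leq \mu$. Also $\kappa_G(t^\mu) = \kappa_G(b)$, because $2\rv \in R^\vee$.

By Propositions~\ref{prop:mazur} and~\ref{prop:Lang}, the class $[b]$ contains an element $g = t^\mu a_1 \dot w_0 a_2$ with $a_1, a_2 \in B(\cO)$. Since $w_0\rv = -\rv$, we have
\[
g' := t^{\rv} g\, t^{-\rv} = \left( t^{\mu + \rv} a_1 t^{-\mu - \rv} \right) \cdot t^\lambda \dot w_0 \cdot \left( t^{\rv} a_2 t^{-\rv} \right).
\]
Both $\mu + \rv$ and $\rv$ take positive integer values on $\Phi^+$, so by \eqref{eq:contract} the two outer factors lie in $T(\cO)K_1 \subseteq I$. Thus $g' \in Ix_0I$. In particular, $g'$ lies in $G(F)$ and $\kappa_G(g') = \kappa_G(x_0) = \kappa_G(b)$. Conjugation by $t^{\rv}$ preserves Newton points, so $\nu_{g'} = \nu_b$ as well. Hence $g' = h^{-1}b\sigma(h)$ for some $h \in G(F)$, and $hI \in X_{x_0}(b)$.
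\end{proof}

\begin{remark}\label{rem:mixed}
The proof also applies when $F$ is the completed maximal unramified extension of a $p$-adic field $F_0$, with $G$ split over the ring of integers $\cO_0$ of $F_0$. Take $t$ to be a uniformizer of $F_0$, let $E = F(t^{1/e})$, and replace $C_\nu(\F_q)$ by $C_\nu(\cO_0)$ in Lemma~\ref{lem:powers}. In the proof of Proposition~\ref{prop:Lang}, $\sigma$-conjugate by any lift of $h$ to $P^-(\cO)$. Nothing else changes.
\end{remark}

\end{document}
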